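\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\spe}{sp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
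\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Infinite motivic cohomology for abelian sixfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a very general complex abelian sixfold $A$ has infinite motivic cohomology modulo every prime $\ell$. More precisely, for $p=4$ and for $p=5$, at least one of the groups $\CH^p(A,i;\Z/\ell)$ with $i\in\{0,1,2\}$ is infinite. Consequently, the Kato homology of $A$ is infinite as well.

We first show that finiteness of such groups forces certain Galois cohomology classes of specialized cycles to vanish. We then compute one of these classes for Kanev's curves with monodromy group $W(E_6)$, and find that it is nonzero.
\end{abstract}

\maketitle

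\section{Introduction}

Let $A$ be a complex abelian variety of dimension $g$ and let $\ell$ be a prime. We are interested in the size of the higher Chow groups with finite coefficients
\begin{equation}\label{eq: groups}
\CH^p(A,i;\Z/\ell)=\HH^{2p-i}_{\mathcal M}(A,\Z/\ell(p)).
\end{equation}
For $i=0$ this is $\CH^p(A)/\ell$. By the Beilinson--Lichtenbaum conjecture, proved by Rost and Voevodsky \cite{Voevodsky}, the group \eqref{eq: groups} embeds in singular cohomology if $p\geq g$ or $i\geq p-1$. In particular, all of these groups are finite when $g\leq 2$.

Finiteness fails in dimension $3$. Building on work of Bloch and Esnault \cite{BE}, Schoen showed that $\CH^2(A)/\ell$ is infinite when $A$ is the cube of the Fermat cubic and $\ell\equiv 1 \pmod 3$ \cite{Schoen}, and Scavia extended this to all $\ell>5$ \cite{Scavia}. For a very general principally polarized abelian threefold, $\CH^2(A)/\ell$ was shown to be infinite by Rosenschon and Srinivas for almost all $\ell$ \cite{RS}, and by Totaro for all $\ell$ \cite{Totaro}. Examples of higher dimension have been constructed from products; see \cite{Diaz} for abelian varieties and \cite{AZ} for higher Chow groups.

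What happens for a very general abelian variety of larger dimension? The proofs for threefolds rely on Ceresa cycles, which are no longer available. With rational coefficients, Fakhruddin used Abel--Prym curves instead, and showed that a very general abelian fivefold has Griffiths groups of infinite rank \cite{Fakhruddin}. These curves are in turn unavailable once $g\geq 6$. As far as we know, for $g\geq 6$ and $A$ very general, it has been open whether any of the groups \eqref{eq: groups} is infinite, even for a single prime $\ell$.

\subsection{Abelian sixfolds}
We answer this question for $g=6$ and all $\ell$. Call a complex abelian sixfold \emph{very general} if it is isogenous to a principally polarized one whose moduli point lies over the generic point of $\cA_{6,\Q}$. This includes the very general member of the moduli space for each polarization type.

\begin{theorem}\label{thm: main}
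Let $A$ be a very general complex abelian sixfold, let $\ell$ be a prime, and let $p\in\{4,5\}$. Then the group
\[
\CH^p(A)/\ell\ \oplus\ \CH^p(A,1;\Z/\ell)\ \oplus\ \CH^p(A,2;\Z/\ell)
\]
is infinite.
\end{theorem}

Let $\cH^q(\Z/\ell)$ be the Zariski sheaf associated to $U\mapsto \HH^q(U,\Z/\ell)$. The cohomology groups of $\cH^6(\Z/\ell)$ are the Kato homology groups of $A$.

\begin{corollary}\label{cor: kato}
For $A$ and $\ell$ as above, $\HH^a(A,\cH^6(\Z/\ell))$ is infinite for some $a\in\{1,2,3\}$.
\end{corollary}

Theorem \ref{thm: main} is less precise than Totaro's theorem for threefolds, since we cannot say which summand is infinite. In particular, we do not prove that $\CH^p(A)/\ell$ is infinite, or that the Griffiths group of $A$ is nonzero. We also prove nothing for $g\geq 7$, where we know of no suitable cycles.

\subsection{A vanishing criterion}
The first ingredient is a general consequence of finiteness. Let $X$ be a smooth projective complex variety of dimension $d$ and let $k/\C$ be a field extension. A cycle $Z\in\CH^p(X_k)$ and a class $\alpha\in \HH^{2d-j}(X,\Z/m)$ determine a Galois cohomology class
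\begin{equation}\label{eq: pairing}
\langle Z,\alpha\rangle:=\pi_*(\cl(Z)\cup\alpha)\in \HH^{2p-j}(k,\Z/m),
\end{equation}
where $\pi\colon X_k\to\Spec k$ is the structure map. If $j<2p$, this class vanishes whenever $Z$ is defined over $\C$.

Now let $f\colon\cX\to S$ be a smooth projective morphism with connected fibers of dimension $d$, where $S$ is a smooth connected complex variety with generic point $\eta$. Fix integers $p<j<2p$ and $m\geq 2$. Let $\cN\subset R^jf_*\Z/m$ be the local system whose geometric generic stalk is the step $N^{j-p}\HH^j(\cX_{\bar\eta},\Z/m)$ of the coniveau filtration. By a \emph{generic arc} centered at $u\in S(\C)$ we mean a $\C$-morphism $\Spec k[[t]]\to S$, for some field $k\supset\C$, which sends the closed point to $u$ and the generic point to $\eta$. Such an arc gives a specialization map
\[
\spe\colon \CH^p(\cX_{k((t))})\to\CH^p((\cX_u)_k).
\]

\begin{theorem}\label{thm: criterion}
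Suppose that $\CH^p(\cX_{\bar\eta},i;\Z/m)$ is finite for $0\leq i<2p-j$. Then there is a dense open subset $U\subset S$ with the following property. For every generic arc centered at a point $u\in U(\C)$, every $Z\in\CH^p(\cX_{k((t))})$, and every $\alpha\in\HH^{2d-j}(\cX_u,\Z/m)$ orthogonal to $\cN_u$, we have $\langle\spe(Z),\alpha\rangle=0$.
\end{theorem}

The case $(p,j)=(2,3)$ is close to the Galois descent arguments of \cite{BE,Schoen,RS,Totaro}, which concern Abel--Jacobi classes in the first Galois cohomology group. We need classes in the third, and for this we work with Bloch's cycle complex as a complex of Galois modules. This is why three groups appear in Theorem \ref{thm: main}.

\subsection{Kanev's curves}
The second ingredient is a cycle that violates the conclusion of Theorem \ref{thm: criterion}. Kanev attached principally polarized abelian sixfolds to certain degree $27$ covers $C\to\PP^1$ with monodromy group $W(E_6)$ \cite{Kanev87,Kanev89}. Alexeev, Donagi, Farkas, Izadi and Ortega proved that the general sixfold arises in this way \cite{ADFIO}. Engel, de Gaay Fortman and Schreieder have since shown that, on a very general sixfold, the class of $C$ is the smallest algebraic multiple of the minimal class \cite{EGFS}. We need finer information about $C$ than its cohomology class.

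We degenerate the cover so that the sixfold becomes isogenous to a fixed power $E^6$ of an elliptic curve. The image of $C$ becomes a configuration of $36$ elliptic curves, which still moves with three parameters. The class \eqref{eq: pairing} of this configuration reduces to a sum over the $27$ lines on a cubic surface, which we evaluate by hand. To move the center of the arc into $U$ we use isogenies, an idea that goes back to Nori \cite{Nori}.

\subsection{Structure of paper}
Background on higher Chow groups and coniveau is gathered in \S\ref{sec: background}. In \S\ref{sec: criterion} we prove Theorem \ref{thm: criterion} and bound $\cN$ for the universal abelian sixfold. The degeneration of Kanev's curves is carried out in \S\ref{sec: E6}. We combine these in \S\ref{sec: proof} to prove Theorem \ref{thm: main} and Corollary \ref{cor: kato}.

\section{Notation and background}\label{sec: background}

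Unless stated otherwise, fields contain $\C$. We identify $\mu_m$ with $\Z/m$ using $e^{2\pi i/m}$ and omit Tate twists. Cohomology is \'etale cohomology, which for complex varieties we identify with singular cohomology. We write $G_K$ for the absolute Galois group of $K$. For a profinite group $G$, we write $D(G)$ for the derived category of discrete $\Z/m[G]$-modules.

\subsection{Higher Chow groups}\label{subsec: higher chow}
Let $f\colon X\to\Spec K$ be smooth and projective. Let $\bM^p(X)$ be Bloch's cycle complex $z^p(X_{\bar K},2p-\bullet)\otimes\Z/m$ \cite{Bloch}. It is a complex of discrete $G_K$-modules in degrees $\leq 2p$, and
\[
\HH^j(\bM^p(X))=\CH^p(X_{\bar K},2p-j;\Z/m).
\]
Let $\bR(X)=Rf_*\Z/m\in D(G_K)$. We use three standard facts.

\begin{enumerate}[(a)]
\item The \'etale sheafification of the cycle complex modulo $m$ is quasi-isomorphic to $\mu_m^{\otimes p}$ \cite[Theorem 1.5]{GL}. This gives a morphism $\cl\colon\bM^p(X)\to\bR(X)$ in $D(G_K)$, compatible with field extensions. A codimension $p$ cycle $Z$ on $X$ is a $G_K$-invariant element of the top term of $\bM^p(X)$. It therefore has a class in $\HH^{2p}(K,\bM^p(X))$, which maps to its usual class in $\HH^{2p}(K,\bR(X))=\HH^{2p}(X,\Z/m)$.

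\item The image of $\HH^j(\bM^p(X))$ in $\HH^j(X_{\bar K},\Z/m)$ lies in $N^{j-p}$. Here $N^c$ denotes the subgroup of classes that vanish outside a closed subset of codimension $\geq c$. Indeed, a codimension $p$ cycle on $X_{\bar K}\times\Delta^{2p-j}$ projects to a subset of codimension $\geq j-p$.

\item The groups $\CH^p(X_{\bar K},i;\Z/m)$ are unchanged by an extension of algebraically closed fields. This is Suslin rigidity \cite{Suslin,PY}. The same holds for $\HH^j(X_{\bar K},\Z/m)$ and, by a specialization argument, for its coniveau filtration.
\end{enumerate}

\subsection{Cycles on constant varieties}\label{subsec: pairing}
If $h\colon X\to X'$ is a morphism of smooth projective complex varieties, the projection formula gives
\begin{equation}\label{eq: projection}
\langle h_*Z,\alpha\rangle=\langle Z,h^*\alpha\rangle .
\end{equation}
Suppose that $k=\C(Y)$ with $Y$ smooth, and that $Z$ is the generic fiber of a cycle $\mathcal Z$ on $Y\times X$. Then $\mathcal Z$, viewed as a correspondence, sends $\alpha$ to a class in $\HH^*(Y,\Z/m)$, and $\langle Z,\alpha\rangle$ is the restriction of this class to the generic point.

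\subsection{Primitive classes}\label{subsec: primitive}
Let $(B,\theta)$ be a principally polarized abelian sixfold over an algebraically closed field. We identify $\HH^{10}(B)$ with $\HH_2(B)=\bigwedge^2\HH_1(B)$, and write $e\ctr\alpha$ for the contraction of a cohomology class $\alpha$ with $e\in\HH_2(B)$. The bivector $\theta^5/5!$ is inverse to the symplectic form $\theta$, and contraction with it is the dual Lefschetz operator. So $\alpha\in\HH^5(B)$ is primitive if and only if $\theta^5\ctr\alpha=0$, and in that case $\theta^5\ctr(\theta\alpha)=5!\,\alpha$.

Let $L$ be the pullback of the Poincar\'e bundle along the graph of the polarization. It has class $2\theta$. Put $\Gamma=c_1(L)^5\in\CH_1(B)$ and $\kappa=2^5\cdot 5!$, so that
\begin{equation}\label{eq: kappa}
[\Gamma]\ctr(\theta\alpha)=\kappa\alpha\qquad\text{for all primitive }\alpha\in\HH^5(B).
\end{equation}
The Pontryagin product with $\Gamma$ is adjoint to contraction with $[\Gamma]$. Hence, if $B$ is defined over $\C$, then
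\begin{equation}\label{eq: pontryagin}
\langle Z\star\Gamma,\theta\alpha\rangle=\kappa\langle Z,\alpha\rangle
\end{equation}
for all $Z\in\CH_1(B_k)$ and all primitive $\alpha\in\HH^5(B,\Z)$. The definition of $\Gamma$ makes sense in families and commutes with specialization.

\subsection{The theorem of Bloch and Esnault}
We use the following case of \cite[Theorem 1.2]{BE}.

\begin{theorem}[Bloch--Esnault]\label{thm: BE}
Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field of characteristic $\ell$. Let $X/K$ be an abelian variety with good ordinary reduction. Then $N^1\HH^j(X_{\bar K},\Z/\ell)\neq\HH^j(X_{\bar K},\Z/\ell)$ for $0\leq j\leq\dim X$.
\end{theorem}

An ordinary point of $\cA_g(\bar{\mathbb F}_\ell)$ has a lift to the Witt vectors that lies over the generic point of $\cA_{g,\Q}$. By \S\ref{subsec: higher chow}(c), the conclusion of Theorem \ref{thm: BE} therefore holds, for every $\ell$, for the geometric generic principally polarized abelian variety. For the same reason, it holds for every power of an elliptic curve with transcendental $j$-invariant.

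\begin{lemma}\label{lem: injective}
For every field $k\supset\C$, the map $\HH^j(k,\Z/\ell)\to\HH^j(k,\Z/\ell^n)$ induced by $1\mapsto\ell^{n-1}$ is injective.
\end{lemma}
\begin{proof}
By the norm residue theorem \cite{Voevodsky}, the group $\HH^{j-1}(k,\Z/\ell^{n-1})$ is generated by symbols. These lift to $\HH^{j-1}(k,\Z/\ell^n)$, so the connecting map to $\HH^j(k,\Z/\ell)$ is zero.
\end{proof}

\begin{lemma}\label{lem: xi}
Let $E/\C$ be an elliptic curve with transcendental $j$-invariant and let $\ell$ be a prime. There exist $\xi_3,\xi_4,\xi_5\in\HH^1(E,\Z)$ such that the image of $\xi=\xi_3\otimes\xi_4\otimes\xi_5$ in $\HH^3(\C(E^3),\Z/\ell^n)$ has order $\ell^n$ for all $n\geq 1$.
\end{lemma}
\begin{proof}
Every K\"unneth component of $\HH^3(E^3,\Z/\ell)$ other than $\HH^1\otimes\HH^1\otimes\HH^1$ has a factor $\HH^2(E)$, and so lies in $N^1$. By Theorem \ref{thm: BE}, some pure tensor in the remaining component is nonzero in $\HH^3(\C(E^3),\Z/\ell)$. Lift its factors to integral classes. Then $\ell^{n-1}\xi\neq 0$ in $\HH^3(\C(E^3),\Z/\ell^n)$, by Lemma \ref{lem: injective}.
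\end{proof}

\section{The vanishing criterion}\label{sec: criterion}

\subsection{Proof of the criterion}
Finiteness enters the argument through the following lemma.

\begin{lemma}\label{lem: colimit}
Let $G$ be a profinite group and let $M\in D(G)$ be such that $\bigoplus_a\HH^a(M)$ is finite. Then for every $j$, the natural map
\[
\varinjlim_{G'}\Hom_{D(G')}(M,\Z/m[-j])\to\Hom(\HH^j(M),\Z/m)
\]
is an isomorphism, where $G'$ runs over the open subgroups of $G$.
\end{lemma}
\begin{proof}
Since $\Z/m$ is injective as a module over itself, both sides are cohomological functors of $M$. We may therefore assume that $M$ is a finite module placed in degree $0$. Then $\Ext^j_{\Z/m[G']}(M,\Z/m)=\HH^j(G',M^\vee)$, where $M^\vee=\Hom(M,\Z/m)$. The limit of these groups is $M^\vee$ if $j=0$, and is zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
Let $K=\C(S)$, $\bM=\bM^p(\cX_\eta)$ and $\bR=\bR(\cX_\eta)$. Let $\psi\colon\HH^j(\cX_{\bar\eta},\Z/m)\to\Z/m$ be a homomorphism that kills $\cN_{\bar\eta}$. By Lemma \ref{lem: colimit}, there is a finite extension $K'/K$ such that $\psi$ is induced by a morphism $\Psi\colon\bR\to\Z/m[-j]$ in $D(G_{K'})$.

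We claim that $\Psi\circ\cl=0$ after enlarging $K'$. Since its target is concentrated in degree $j$, the morphism $\Psi\circ\cl$ factors through $\tau_{\geq j}\bM$. It is zero on $\HH^j(\bM)$ by \S\ref{subsec: higher chow}(b), so it factors further through $\tau_{>j}\bM$. The cohomology groups of this last complex are the groups $\CH^p(\cX_{\bar\eta},i;\Z/m)$ with $0\leq i<2p-j$. They are finite by assumption, and none of them sits in degree $j$. The claim now follows from Lemma \ref{lem: colimit}.

Let $F/K'$ be any field extension. By \S\ref{subsec: higher chow}(c), the restriction of $\cl\colon\bM\to\bR$ along $G_F\to G_{K'}$ is identified with $\cl\colon\bM^p(\cX_F)\to\bR(\cX_F)$. So \S\ref{subsec: higher chow}(a) and the claim give
\begin{equation}\label{eq: generic vanishing}
\Psi(\cl(Z))=0\ \text{ in }\HH^{2p-j}(F,\Z/m),\qquad\text{for all }Z\in\CH^p(\cX_F).
\end{equation}

There are only finitely many $\psi$, so we may choose one field $K'$ that works for all of them. Since $Rf_*\Z/m$ is constructible, there is a connected \'etale $S$-scheme $V$ with function field $K'$ over which each $\Psi$ extends to a morphism $(Rf_*\Z/m)|_V\to\Z/m[-j]$. The local system $(R^jf_*(\Z/m)/\cN)^\vee$ is then constant on $V$, and its global sections are the maps $\psi$. Let $U$ be the image of $V$ in $S$.

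Consider a generic arc centered at $u\in U(\C)$, together with $Z$ and $\alpha$ as in the statement. Write $\cO=k[[t]]$ and $F=k((t))$. Choose $v\in V(\C)$ above $u$. By Hensel's lemma, the arc lifts to a generic arc in $V$ centered at $v$. In particular, $F$ becomes an extension of $K'$. Let $\psi$ be the section whose value at $v$ is the Poincar\'e pairing with $\alpha$. By proper base change, the pullback of $\Psi$ to $\Spec\cO$ gives a commutative diagram
\[
\begin{array}{ccccc}
\HH^{2p}(\cX_F,\Z/m)&\longleftarrow&\HH^{2p}(\cX_{\cO},\Z/m)&\longrightarrow&\HH^{2p}((\cX_u)_k,\Z/m)\\
\downarrow&&\downarrow&&\downarrow\\
\HH^{2p-j}(F,\Z/m)&\longleftarrow&\HH^{2p-j}(\cO,\Z/m)&\longrightarrow&\HH^{2p-j}(k,\Z/m).
\end{array}
\]
The right vertical map is obtained by base change from the stalk $\Psi_v\colon R\Gamma(\cX_u,\Z/m)\to\Z/m[-j]$. By Lemma \ref{lem: colimit} for the trivial group, $\Psi_v$ is determined by its effect on $\HH^j$. So $\Psi_v$ is cup product with $\alpha$ followed by the trace, and the right vertical map sends $\cl(\spe(Z))$ to $\langle\spe(Z),\alpha\rangle$.

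The closure in $\cX_{\cO}$ of a cycle representing $Z$ has a class in $\HH^{2p}(\cX_\cO,\Z/m)$. This class restricts to $\cl(Z)$ and to $\cl(\spe(Z))$; see \cite[\S20.3]{Fulton}. The lower left map is injective, because $\HH^*(\cO,\Z/m)=\HH^*(k,\Z/m)$ and the surjection $G_F\to G_k$ splits. Hence \eqref{eq: generic vanishing} implies that $\langle\spe(Z),\alpha\rangle=0$.
\end{proof}

\subsection{Coniveau on the generic abelian sixfold}\label{subsec: coniveau}
Fix an integer $N\geq 3$. Let $S$ be a connected component of the moduli space of complex principally polarized abelian sixfolds with full level $N$ structure, and let $\cA\to S$ be the universal family. The next proposition supplies classes $\alpha$ to which Theorem \ref{thm: criterion} applies. Its first part adapts an argument used for threefolds in \cite{Totaro}.

\begin{proposition}\label{prop: coniveau}
For each prime $\ell$ there is an integer $\nu\geq 0$ such that, for all $n\geq 1$ and all primitive $\alpha\in\HH^5(\cA_{\bar\eta},\Z_\ell)$:
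\begin{enumerate}
\item $\ell^\nu\theta\alpha$ is orthogonal to $N^1\HH^5(\cA_{\bar\eta},\Z/\ell^n)$;
\item $\ell^\nu\alpha$ is orthogonal to $N^2\HH^7(\cA_{\bar\eta},\Z/\ell^n)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $M=N^1\HH^5(\cA_{\bar\eta},\Q_\ell/\Z_\ell)$. By Theorem \ref{thm: BE} and Lemma \ref{lem: injective}, this is a proper subgroup of $\HH^5(\cA_{\bar\eta},\Q_\ell/\Z_\ell)$. Its annihilator $M^\perp\subset\HH^7(\cA_{\bar\eta},\Z_\ell)$ is therefore a nonzero submodule, stable under monodromy. Since $M$ contains $\theta\cup\HH^3(\cA_{\bar\eta},\Q_\ell/\Z_\ell)$, we have $\theta\cup M^\perp=0$.

The kernel of $\theta$ on $\HH^7(\cA_{\bar\eta},\Q_\ell)$ is $\theta\cup\HH^5_{\mathrm{prim}}(\cA_{\bar\eta},\Q_\ell)$. This is an irreducible representation of $\Sp_{12}$, in which the monodromy group is Zariski dense. So $M^\perp$ is a lattice in this kernel. Since $N^1\HH^5(\cA_{\bar\eta},\Z/\ell^n)$ maps into $M$, part (1) follows.

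Now let $\beta\in\HH^7(\cA_{\bar\eta},\Z/\ell^n)$ be supported on a closed subset $\Sigma$ of dimension $\leq 4$. The class $\beta\star\Gamma\in\HH^5(\cA_{\bar\eta},\Z/\ell^n)$ is supported on the sum of $\Sigma$ and a curve, so it lies in $N^1$. By (1) and \eqref{eq: kappa}, the class $\beta$ is orthogonal to $\ell^\nu\kappa\alpha$. Increasing $\nu$ gives (2).
\end{proof}

The primitive classes form a local system on $S$. So the same orthogonality relations hold at every $u\in S(\C)$, with the coniveau subgroups replaced by the stalks $\cN_u$ of the corresponding local systems.

\section{Covers with monodromy group $W(E_6)$}\label{sec: E6}

\subsection{Generalities}
Let $I$ be the lattice with orthogonal basis $f_0,\dots,f_6$, where $f_0^2=1$ and $f_i^2=-1$ for $i\geq 1$. Let $\Omega\subset I$ be the set of $27$ lines
\[
a_i=f_i,\qquad b_i=2f_0+f_i-(f_1+\dots+f_6),\qquad c_{ij}=f_0-f_i-f_j,
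\]
where $1\leq i,j\leq 6$ and $i\neq j$. We have $w\cdot w=-1$ for $w\in\Omega$, and $v\cdot w\in\{0,1\}$ for distinct $v,w\in\Omega$. The simple roots of $E_6$ are
\[
r_0=f_0-f_1-f_2-f_3,\qquad r_i=f_i-f_{i+1}\quad(1\leq i\leq 5).
\]
The Weyl group $W$ is generated by the reflections $s_i(v)=v+(v\cdot r_i)r_i$, and it acts transitively on $\Omega$. We have $I\otimes\Q=\mathbf 1\oplus\rho$, where $\rho$ is the $6$-dimensional reflection representation. For each $i$ and each $w\in\Omega$ we have $w\cdot r_i\in\{0,\pm1\}$, and the set
\[
\Omega_i=\{w\in\Omega : w\cdot r_i=1\}
\]
has six elements. Finally, we define integers $n_j(w)$ by
\[
w-a_6=\sum_{j=0}^5n_j(w)r_j .
\]

An \emph{$E_6$-cover} is a geometrically connected Galois cover $\widetilde C\to\PP^1$ with group $W$, acting on the right, which is branched at $24$ points and whose inertia groups are generated by reflections. Its associated degree $27$ cover is
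\[
C=(\widetilde C\times\Omega)/W,\qquad\text{where }(xg,w)\sim(x,gw).
\]
For $w\in\Omega$, let $q_w\colon\widetilde C\to C$ send $x$ to the class of $(x,w)$. Incidence of lines defines a correspondence $D$ on $C$, for which
\begin{equation}\label{eq: kanev}
(D-1)[q_w(x)]=\sum_{v\in\Omega}(v\cdot w)[q_v(x)].
\end{equation}
The \emph{Prym--Tyurin variety} of the cover is $P=\mathrm{im}(D-1)\subset\Jac(C)$.

\begin{theorem}[Kanev; Alexeev--Donagi--Farkas--Izadi--Ortega]\label{thm: ADFIO}
The abelian variety $P$ has dimension $6$, and the canonical polarization of $\Jac(C)$ restricts to six times a principal polarization on $P$. The Hurwitz space of $E_6$-covers is irreducible and finite over $\mathcal M_{0,24}/S_{24}$, and its map to $\cA_6$ is dominant.
\end{theorem}
\begin{proof}
See \cite{Kanev87,Kanev89} for the first sentence, \cite{Kanev06} for irreducibility, and the main theorem of \cite{ADFIO} for dominance. These statements are collected in \cite[\S1]{ADFIO}.
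\end{proof}

A point $x_0\in C$ determines a map $\iota\colon C\to P$, given by $x\mapsto(D-1)(x-x_0)$. The right side of \eqref{eq: kanev} is linear in $w$, so
\begin{equation}\label{eq: linear}
\iota q_w-\iota q_{w+r_i}=\iota q_{w'}-\iota q_{w'+r_i}\qquad\text{for all }w,w'\in\Omega_i .
\end{equation}

\subsection{A degeneration}\label{subsec: degeneration}
For the rest of the paper, fix an elliptic curve $E/\C$ with transcendental $j$-invariant, and put
\[
k=\C(E^3),\qquad\cO=k[[t]],\qquad F=k((t)).
\]
Let $y_3,y_4,y_5\in E(k)$ be the three projections $E^3\to E$. Let $y_0,y_1,y_2\in E(\C)$ be any points that are not $2$-torsion.

We first define a stable $24$-pointed curve $T$ of genus $0$ over $k$. It has a central component $T_*\simeq\PP^1$ with six distinct points $\tau_0,\dots,\tau_5$. For $0\leq i\leq 5$ it has a tail $T_i=E/\{\pm1\}$, marked at the images of the four $2$-torsion points. The image of $y_i$ in $T_i$ is glued to $\tau_i$.

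Next we define a $W$-cover of $T$. Over $T_*$ it is $T_*\times W$. Over $T_i$ it is the quotient of $E\times W$ by the relation $(-z,g)\sim(z,s_ig)$. For each $g\in W$ we glue $(\tau_i,g)$ to $(y_i,g)$. This cover is geometrically connected, since the $s_i$ generate $W$. It is \'etale away from the marked points, and in particular over the nodes.

Choose local coordinates on $(\overline{\mathcal M}_{0,24})_k$ at $[T]$, six of which are smoothing parameters for the nodes. Send these coordinates to $21$ elements of $t\cO^\times$ that are algebraically independent over $k$. This gives a stable curve $\cT/\cO$ with special fiber $T$ and regular total space, whose generic fiber lies over the generic point of $\mathcal M_{0,24}$.

Our cover of $T$ is a $W$-torsor on the special fiber of the stack obtained from $\cT$ by taking square roots of the marked sections. This stack is proper over $\cO$, so the torsor lifts uniquely. (This is the usual deformation theory of admissible covers \cite{ACV}.) We obtain a $W$-cover $\widetilde\cC\to\cT$ whose generic fiber is an $E_6$-cover. Put $\cC=(\widetilde\cC\times\Omega)/W$. Both $\widetilde\cC$ and $\cC$ are regular semistable curves over $\cO$.

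Let $P/F$ be the Prym--Tyurin variety of the generic fiber. By Theorem \ref{thm: ADFIO}, its moduli point lies over the generic point of $\cA_{6,\C}$.

\begin{lemma}\label{lem: good reduction}
The variety $P$ extends to a principally polarized abelian scheme $\cP/\cO$.
\end{lemma}
\begin{proof}
Let $\mathbb V$ be the rational $\ell$-adic Tate module of $\Jac(\widetilde\cC_F)$. The Tate module of $\Jac(\cC_F)$ is $(\mathbb V\otimes\Q[\Omega])^W$. By \eqref{eq: kanev}, the operator $D-1$ acts on it through an endomorphism of $\Q[\Omega]$ that factors through $I\otimes\Q$. Since $\mathbb V^W=0$, the Tate module of $P$ is a subquotient of $(\mathbb V\otimes\rho)^W$.

Let $\Delta$ be the dual graph of $\widetilde\cC_k$. If $\sigma$ lies in the inertia group, then $(\sigma-1)\mathbb V$ lies in the toric part of $\mathbb V$, which is isomorphic to $\HH^1(\Delta,\Q_\ell)$ as a representation of $W$. So by the N\'eron--Ogg--Shafarevich criterion, it is enough to show that $\rho$ does not occur in $\HH^1(\Delta,\Q)$.

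Orient the edges of $\Delta$ towards the tails. The edges form six free $W$-orbits. The vertices form one free orbit, and six orbits with stabilizers conjugate to the groups $\langle s_i\rangle$. Since $\Delta$ is connected and $\dim\rho^{s_i}=5$, the multiplicity of $\rho$ in $\HH^1(\Delta,\Q)$ is $6\cdot 6-6-6\cdot 5=0$.
\end{proof}

\subsection{The limit cycle}
The special fiber $\cC_k$ is reduced, and has the following components:
\begin{itemize}
\item a rational curve $L_w=T_*\times\{w\}$ for each $w\in\Omega$;
\item a copy of $T_i$ for each pair $(i,w)$ with $w\cdot r_i=0$;
\item a copy $E_{i,w}$ of $E$ for each pair $(i,w)$ with $w\in\Omega_i$.
\end{itemize}
We choose the coordinate on $E_{i,w}$ so that $q_w$ restricts to the identity on the component $E\times\{1\}$ of $\widetilde\cC_k$ over $T_i$. Since $s_iw=w+r_i$, the map $q_{w+r_i}$ sends the same component to $E_{i,w}$ by $z\mapsto-z$. Thus $E_{i,w}$ meets $L_w$ at $y_i$, and meets $L_{w+r_i}$ at $-y_i$.

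By Hensel's lemma, there is a point $x_0\in\cC(\cO)$ that reduces to a smooth point of $\cC_k$ on $L_{a_6}$. We use it to define $\iota\colon\cC_F\to P$, and we put
\[
Z=\iota_*[\cC_F]\in\CH_1(P).
\]
Number the factors of $E^6$ from $0$ to $5$. Let $E_i\subset E^6$ be the $i$th coordinate curve and let $e_i\in\HH_2(E^6)$ be its class. Define
\begin{equation}\label{eq: Z0}
t_w=\bigl(-2n_j(w)\,y_j\bigr)_{0\leq j\leq5}\in E^6(k),\qquad Z_0=\sum_{i=0}^5\sum_{w\in\Omega_i}[E_i+t_w]\in\CH_1(E^6_k).
\end{equation}

\begin{proposition}\label{prop: limit}
There exist a complex principally polarized abelian sixfold $(B,\theta)$, an isomorphism $\cP_k\simeq B_k$ of polarized abelian varieties, and an isogeny $h\colon E^6\to B$, such that:
\begin{enumerate}
\item $\spe(Z)=h_*Z_0$;
\item $h_*(e_0+\dots+e_5)$ is a nonzero rational multiple of $\theta^5$.
\end{enumerate}
\end{proposition}
\begin{proof}
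Since $\cC$ is regular, $\iota$ extends to a morphism $\cC\to\cP$ \cite[\S8.4, Corollary 6]{BLR}. The identity \eqref{eq: linear} holds on $\widetilde\cC$, because it holds on the generic fiber.

The rational components of $\cC_k$ are contracted by $\iota$. Let $z_w\in\cP(k)$ be the image of $L_w$, so that $z_{a_6}=0$. On $E_{i,w}$ we can write
\[
\iota(z)=z_w+h_{i,w}(z-y_i),
\]
for a homomorphism $h_{i,w}\colon E_k\to\cP_k$. Restricting \eqref{eq: linear} to the component $E\times\{1\}$ over $T_i$ gives $h_{i,w}(2z)=h_{i,w'}(2z)$. So $h_{i,w}=h_i$ does not depend on $w\in\Omega_i$.

Let $h=\sum_ih_i\colon E^6_k\to\cP_k$. Evaluating $\iota$ at the point $-y_i$ of $E_{i,w}$ gives
\[
z_{w+r_i}=z_w-2h_i(y_i)\qquad\text{for }w\in\Omega_i .
\]
Every line is obtained from $a_6$ by a sequence of simple reflections, so $z_w=h(t_w)$ for all $w\in\Omega$. It follows that $\iota_*[E_{i,w}]=h_*[E_i+t_w]$. Specialization commutes with proper pushforward, and hence
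\[
\spe(Z)=\iota_*[\cC_k]=h_*Z_0.
\]

The cycle $Z$ is effective and nonzero, since the image of $\iota$ generates $P$. As $P$ is generic, the geometric cohomology class of $Z$ is invariant under $\Sp_{12}$. It is therefore a nonzero multiple of the fifth power of the polarization. The same is then true of the class $6h_*(e_0+\dots+e_5)$ of $\spe(Z)$. In particular, this class is a nondegenerate bivector. So $h$ is surjective on rational Tate modules, and is an isogeny.

Finally, every finite subgroup scheme of $E^6_k$ is defined over $\C$. So $\cP_k\simeq B_k$ with $B=E^6/\ker h$. The polarization is also defined over $\C$, because $\Hom(B_k,B_k^\vee)=\Hom(B,B^\vee)$.
\end{proof}

\subsection{The class of the limit cycle}
Fix a prime $\ell$, and let $\xi=\xi_3\otimes\xi_4\otimes\xi_5$ be as in Lemma \ref{lem: xi}. Let $\omega_i\in\HH^2(E^6,\Z)$ be the pullback of the class of a point under the $i$th projection $\mathrm{pr}_i$. Put
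\[
\alpha_0=(\omega_1-\omega_0)\cup\mathrm{pr}_3^*\xi_3\cup\mathrm{pr}_4^*\xi_4\cup\mathrm{pr}_5^*\xi_5\in\HH^5(E^6,\Z).
\]

\begin{lemma}\label{lem: computation}
We have $\langle Z_0,\alpha_0\rangle=-8\xi$ in $\HH^3(k,\Z/m)$, for every $m$.
\end{lemma}
\begin{proof}
The curve $E_i+t_w$ is the generic member of the family
\[
E_i\times E^3\to E^6,\qquad(z,y_3,y_4,y_5)\mapsto z+t_w.
\]
By \S\ref{subsec: pairing}, we must pull back $\alpha_0$ along this map and integrate over $E_i$.

Since $y_0$ and $y_1$ are constant, $\omega_0$ pulls back to zero unless $i=0$, and $\omega_1$ pulls back to zero unless $i=1$. So only $i\in\{0,1\}$ contribute. For such $i$, the class $\omega_i$ pulls back to the class of a point of $E_i$. For $j\in\{3,4,5\}$, the class $\mathrm{pr}_j^*\xi_j$ pulls back to $-2n_j(w)\,y_j^*\xi_j$. Therefore
\[
\langle Z_0,\alpha_0\rangle=-8(\Sigma_1-\Sigma_0)\,\xi,\qquad\text{where }\Sigma_i=\sum_{w\in\Omega_i}n_3(w)n_4(w)n_5(w).
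\]
Pairing $w-a_6$ with $f_4+f_5+f_6$, with $f_5+f_6$, and with $f_6$, we find
\[
n_3(w)=1+w\cdot(f_4+f_5+f_6),\qquad n_4(w)=1+w\cdot(f_5+f_6),\qquad n_5(w)=1+w\cdot f_6 .
\]
The values on $\Omega_0$ (left) and on $\Omega_1$ (right) are as follows.
\[
\begin{array}{c|cccccc|cccccc}
w&a_1&a_2&a_3&c_{45}&c_{46}&c_{56}&a_2&b_2&c_{13}&c_{14}&c_{15}&c_{16}\\ \hline
n_3&1&1&1&3&3&3&1&4&1&2&2&2\\
n_4&1&1&1&2&2&3&1&3&1&1&2&2\\
n_5&1&1&1&1&2&2&1&2&1&1&1&2\\ \hline
n_3n_4n_5&1&1&1&6&12&18&1&24&1&2&4&8
\end{array}
\]
Hence $\Sigma_0=39$ and $\Sigma_1=40$.
\end{proof}

\begin{corollary}\label{cor: nonvanishing}
There exist a primitive class $\alpha\in\HH^5(B,\Z)$ and an integer $\delta\neq 0$ such that $\langle\spe(Z),\alpha\rangle=\delta\xi$ in $\HH^3(k,\Z/m)$, for every $m$.
\end{corollary}
\begin{proof}
Choose $\alpha$ so that $h^*\alpha$ is a nonzero integer multiple of $\alpha_0$. We have $(e_0+\dots+e_5)\ctr\alpha_0=0$, since the contributions of $e_0$ and $e_1$ cancel and the others vanish. By Proposition \ref{prop: limit}(2), it follows that $\theta^5\ctr\alpha=0$, so $\alpha$ is primitive. Now combine Proposition \ref{prop: limit}(1), \eqref{eq: projection} and Lemma \ref{lem: computation}.
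\end{proof}

\begin{remark}
The symmetry under $W$ explains why this computation needs three parameters. For $J\subset\{0,\dots,5\}$ and $i\notin J$, we have
\[
\sum_{w\in\Omega_i}\prod_{j\in J}n_j(w)=\frac12\sum_{w\in\Omega}(w\cdot r_i)^2\prod_{j\in J}n_j(w).
\]
The right side is a combination of polarizations of $W$-invariant forms on $\rho$ of degree at most $|J|+2$. In degree at most $4$, every invariant is a polynomial in the quadratic one. So for $|J|\leq 2$ the sum does not depend on $i$, and the analogous classes in $\HH^1(k,\Z/m)$ and $\HH^2(k,\Z/m)$ vanish. The difference $\Sigma_1-\Sigma_0$ comes from the quintic invariant of $W(E_6)$.
\end{remark}

\section{Proof of the main theorem}\label{sec: proof}

We keep the notation of \S\ref{sec: E6}, and let $\cA\to S$ be as in \S\ref{subsec: coniveau}. It remains to move our arc into a given open subset of $S$.

\begin{lemma}\label{lem: hecke}
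Let $U\subset S$ be a dense open subset. There exist a generic arc $\varphi\colon\Spec\cO\to S$ centered at a point $u\in U(\C)$, and an isogeny $\gamma\colon\cP\to\varphi^*\cA$, with the following properties. The special fiber of $\gamma$ comes from an isogeny $B\to\cA_u$ over $\C$. If $\theta_u$ is the polarization of $\cA_u$, then $\gamma^*\theta_u=\lambda\theta$ for an integer $\lambda$ prime to $\ell$.
\end{lemma}
\begin{proof}
Let $\ell'\neq\ell$ be a prime. The group $\Sp_{12}(\Z[1/\ell'])$ is dense in $\Sp_{12}(\R)$, so its orbits in the Siegel upper half space are dense. Hence there exist $u\in U(\C)$ and an isogeny $\gamma\colon B\to\cA_u$ with $\gamma^*\theta_u=\lambda\theta$, where $\lambda$ is a power of $\ell'$.

The kernel of $\gamma$ is a maximal isotropic subgroup of $B[\lambda]$. Since $\cO$ is henselian, it lifts to a maximal isotropic subgroup scheme of $\cP[\lambda]$. The quotient of $\cP$ by this subgroup scheme is a principally polarized abelian scheme with special fiber $(\cA_u)_k$. The level structure of $\cA_u$ lifts to it, and this defines $\varphi$.

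The generic fiber of $\varphi^*\cA$ is isogenous to $P$, so its moduli point has transcendence degree $21$ over $\C$. Thus $\varphi$ is a generic arc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By assumption, $A$ is the quotient of a principally polarized sixfold with generic moduli by a finite subgroup. Choose $N\geq 3$ that kills this subgroup, and let $\cA\to S$ be the universal family of level $N$. The level structure extends the subgroup to a subgroup scheme of $\cA[N]$. Let $\pi\colon\cA\to\cX$ be the quotient by it, and let $\pi'\colon\cX\to\cA$ be the isogeny with $\pi'\pi=N$.

Both $A$ and $\cX_{\bar\eta}$ are base changes of one abelian variety over an algebraic closure of $\Q(\cA_6)$. By \S\ref{subsec: higher chow}(c), they have the same higher Chow groups with finite coefficients.

Suppose that $\CH^p(A,i;\Z/\ell)$ is finite for $i=0,1,2$. The exact sequences
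\[
\CH^p(A,i;\Z/\ell)\to\CH^p(A,i;\Z/\ell^n)\to\CH^p(A,i;\Z/\ell^{n-1})
\]
show that the same holds with coefficients in $\Z/\ell^n$, for all $n$. Let $\nu$ be as in Proposition \ref{prop: coniveau}, and let $\alpha$ and $\delta$ be as in Corollary \ref{cor: nonvanishing}. Choose $n$ so large that
\begin{equation}\label{eq: n}
\ell^n\nmid\ell^\nu N^7\kappa\,\delta .
\end{equation}
Apply Theorem \ref{thm: criterion} to $\cX\to S$, with $m=\ell^n$ and $j=2p-3$, to obtain an open subset $U\subset S$. Let $\varphi$, $u$, $\gamma$ and $\lambda$ be given by Lemma \ref{lem: hecke}. The degree of $\gamma$ is prime to $\ell$, so there is a class $\alpha'\in\HH^5(\cA_u,\Z_\ell)$ with $\gamma^*\alpha'=\alpha$. It is primitive, because $\gamma^*\theta_u=\lambda\theta$.

Define a cycle $Z'\in\CH^p(\cX_F)$ and a class $\beta\in\HH^{12-j}(\cX_u,\Z/\ell^n)$ by
\[
(Z',\beta)=
\begin{cases}
\bigl(\pi_*\gamma_*Z,\ \ell^\nu\pi'^*\alpha'\bigr)&\text{if }p=5,\\[2pt]
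\bigl(\pi_*\gamma_*(Z\star\Gamma),\ \ell^\nu\pi'^*(\theta_u\alpha')\bigr)&\text{if }p=4.
\end{cases}
\]
The generic stalk of $\cN$ is $N^2\HH^7(\cX_{\bar\eta},\Z/\ell^n)$ if $p=5$, and $N^1\HH^5(\cX_{\bar\eta},\Z/\ell^n)$ if $p=4$. Pushforward along the finite map $\pi'$ preserves coniveau. So $\beta$ is orthogonal to $\cN_u$, by Proposition \ref{prop: coniveau}. Theorem \ref{thm: criterion} therefore gives $\langle\spe(Z'),\beta\rangle=0$.

On the other hand, $\pi^*\pi'^*$ acts on $\HH^a(\cA_u)$ as multiplication by $N^a$. Using \eqref{eq: projection}, \eqref{eq: pontryagin} and Corollary \ref{cor: nonvanishing}, we compute
\[
\langle\spe(Z'),\beta\rangle=
\begin{cases}
\ell^\nu N^5\,\langle\spe(Z),\alpha\rangle=\ell^\nu N^5\delta\,\xi&\text{if }p=5,\\[2pt]
\ell^\nu N^7\lambda\,\langle\spe(Z)\star\Gamma,\theta\alpha\rangle=\ell^\nu N^7\lambda\kappa\delta\,\xi&\text{if }p=4.
\end{cases}
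\]
By Lemma \ref{lem: xi}, the class $\xi$ has order $\ell^n$ in $\HH^3(k,\Z/\ell^n)$. Since $\lambda$ is prime to $\ell$, both expressions are nonzero by \eqref{eq: n}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: kato}]
Let $\epsilon$ be the map from the \'etale site of $A$ to its Zariski site. By \cite{Voevodsky}, the motivic complex $\Z/\ell(5)$ is isomorphic to $\tau_{\leq5}R\epsilon_*\Z/\ell$. Moreover $\cH^q(\Z/\ell)=0$ for $q>6$, by the affine Lefschetz theorem. So there is an exact triangle
\[
\Z/\ell(5)\to R\epsilon_*\Z/\ell\to\cH^6(\Z/\ell)[-6],
\]
which gives exact sequences
\[
\HH^{3-i}(A,\cH^6(\Z/\ell))\to\CH^5(A,i;\Z/\ell)\to\HH^{10-i}(A,\Z/\ell).
\]
The group on the right is finite. By Theorem \ref{thm: main}, the middle group is infinite for some $i\in\{0,1,2\}$, and hence so is the group on the left.
\end{proof}

\end{document}
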